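# A short proof of the generation theorem for Killing tensors on quaternionic projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dearricott and Nikolayevsky proved that the algebra of Killing tensors on $\mathbb HP^n$ is generated by the Killing covector fields and, for $n\ge3$, one module of quadratic Killing tensors. The hard part is to show that every Killing tensor comes from an invariant polynomial on $\mathbb H^{n+1}\times\mathbb H^{n+1}$. We prove this by linear algebra. Position and velocity can be exchanged along a great circle, so a Killing tensor is polynomial in each of them separately, and such a function always extends to a polynomial. We also derive the classification of quadratic Killing tensors, which the original proof quotes.

## 1. Introduction

A *Killing tensor of rank $d$* on a Riemannian manifold $M$ is a smooth function on $TM$ that is a homogeneous polynomial of degree $d$ on each tangent space and is invariant under the geodesic flow. Killing tensors form a graded algebra $\mathsf K=\bigoplus_d\mathsf K^d$. The elements of the subalgebra $\mathsf D=\bigoplus_d\mathsf D^d$ generated by the space $\mathsf K^1$ of Killing covector fields are called *decomposable*.

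Let $V=\mathbb H^{n+1}$, $n\geq1$, with scalars acting on the right. Put $x^*p=\sum_j\bar x_jp_j$ and $\langle x,p\rangle=\operatorname{Re}x^*p$. Let $\pi:V\setminus\{0\}\to M=\mathbb HP^n$ be the projection. Every tangent vector of $M$ has the form $D\pi_x(p)$ with $|x|=1$ and $x^*p=0$. The pair $(x,p)$ is unique up to $(x,p)\mapsto(xu,pu)$, $u\in\mathrm{Sp}(1)$. The unit speed geodesics are the curves
$$t\mapsto\pi(x\cos t+p\sin t),\qquad |x|=|p|=1,\quad x^*p=0. \tag{1}$$

Matveev and Nikolayevsky [MN1] introduced the quadratic Killing tensors given by
$$T_{S,S'}(x,p)=\langle \operatorname{Im}x^*Sp,\ \operatorname{Im}x^*S'p\rangle ,$$
where $S,S'$ are Hermitian quaternionic matrices. For $n\ge3$ they found in the span of these tensors an irreducible $\mathrm{Sp}(n+1)$-module $\mathsf Q$ with
$$\mathsf Q\cap\mathsf D^2=0,\qquad \dim\mathsf Q=q_n:=\tfrac16(n-2)(n+1)(2n+1)(2n+3) \tag{2}$$
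[MN1, Theorem 1 and §2]. We give a new proof of the following result.

**Theorem** ([DN, Theorem 1]). *For $n\ge3$, the algebra of Killing tensors on $\mathbb HP^n$ is generated by the Killing covector fields and $\mathsf Q$. For $n\le2$, every Killing tensor on $\mathbb HP^n$ is decomposable.*

### Previous proofs

The proof of Dearricott and Nikolayevsky [DN] has three parts.

1. They lift each Killing tensor to $S^{4n+3}$ by recursively solving a system of differential equations. This rests on commutation relations among five tensorial operators, obtained by long computations with O'Neill's formulas.
2. They find generators for the lifts from the invariant theory of $\mathrm{SO}(4,\mathbb C)$.
3. They quote the classification of quadratic Killing tensors [MN2, Theorem 4].

More recently, Jentsch [J] identified the Killing algebra of a compact symmetric space with the normalization of $\mathsf D$. His proof uses Knop's theorem on Poisson commutants and an orbit identity of Bulois. The normalization is then computed family by family; $\mathbb HP^n$ belongs to the family CII of [J, §5.1]. That approach is far more general, but it needs substantial algebraic geometry.

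### What is new

We replace part 1 by an elementary extension lemma for separately polynomial functions (Sections 2 and 3). We replace part 3 by two algebraic identities (Section 4). The proof uses no connection, curvature, differential equation or normality argument. It assumes neither the description of Killing tensors on spheres nor the finite dimensionality of $\mathsf K^d$.

Apart from linear algebra, the one theorem we use is Weyl's first fundamental theorem for $\mathrm{SO}(4,\mathbb C)$. The properties (2) enter only in the last line, to recognize the module $\mathsf Q$ named in the statement.

The use of $\mathrm{SL}(2,\mathbb R)\times\mathrm{Sp}(1)$-invariants and of $\mathrm{SO}(4,\mathbb C)$ is taken from [DN]. For spheres, it is a known idea to let the projective group act on Killing tensors and to examine a highest weight vector; see [MMS] and [E, §1]. The projective group of $\mathbb HP^n$ does not preserve geodesics. Our observation is that it does act on a larger finite-dimensional space containing $\mathsf K^d$, and that this is enough.

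## 2. The extension lemma

Let $\mathcal P_k$ be the space of real homogeneous polynomials of degree $k$ on the Euclidean space $V\times V$. Give it the usual inner product of symmetric tensors. The adjoint of $f\mapsto f\circ g$ is then $f\mapsto f\circ g^{T}$, which gives the following standard fact.

> $(*)$ If a group of linear transformations of $V\times V$ is closed under transposition, then the orthogonal complement of an invariant subspace of $\mathcal P_k$ is invariant.

Put
$$N=\{(x,p)\in V\times V: x^*p\in\mathbb R\},\qquad N_v=\{w\in V: v^*w\in\mathbb R\}.$$
The set $N$ is symmetric in $x$ and $p$, and each $N_v$ is a real vector space. Fix $d\ge1$. Let $W$ be the space of functions $F:N\to\mathbb R$ such that

- $F(xu,pu)=F(x,p)$ for all $u\in\mathrm{Sp}(1)$;
- for each $v\in V$, both $F(v,\cdot)$ and $F(\cdot,v)$ are homogeneous polynomials of degree $d$ on $N_v$.

**Lemma.** *Every $F\in W$ is the restriction of a polynomial in $\mathcal P_{2d}$.*

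*Proof.* For $F\in W$ and $q\in\mathbb H$ we have
$$F(xq,p)=F(x,p\bar q)\qquad\text{whenever }(xq,p)\in N. \tag{3}$$
Indeed, if $q=ru$ with $r>0$ and $|u|=1$, both sides equal $r^dF(xu,p)$. If $q=0$, both sides vanish.

*Step 1: $W$ embeds in $\mathcal P_{4d}$.* Take any $(x,p)\in V\times V$ and put $h=x^*p$. Then $(xh)^*p=|h|^2$ is real, so by (3) we may define
$$\widehat F(x,p)=F(xh,p)=F(x,p\bar h).$$
For fixed $p$, the first expression is a homogeneous polynomial of degree $2d$ in $x$. For fixed $x$, the second is a homogeneous polynomial of degree $2d$ in $p$. By Lagrange interpolation in each coordinate, $\widehat F\in\mathcal P_{4d}$.

On $N$ we have $\widehat F=\langle x,p\rangle^dF$. For $x\neq0$, the linear form $\langle x,\cdot\rangle$ is nonzero on $N_x$, so $\widehat F$ determines the polynomial $F(x,\cdot)$. Also $F(0,\cdot)=0$. Hence $F\mapsto\widehat F$ is injective.

*Step 2: an invariant complement.* Let $g\in\mathrm{GL}(n+1,\mathbb H)$ act on $V\times V$ by
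$$(x,p)\mapsto(gx,(g^*)^{-1}p).$$
This action preserves $x^*p$ and is $\mathbb H$-linear in each argument. So the group acts on $W$, and $F\mapsto\widehat F$ is equivariant.

Let $W_0\subset W$ be the invariant subspace of those $F$ that extend to an element of $\mathcal P_{2d}$. The transpose of the action of $g$ is the action of $g^*$. By Step 1 and $(*)$, we therefore have $W=W_0\oplus W_1$ with $W_1$ invariant and finite-dimensional.

*Step 3: $W_1=0$.* Write $x=(x_0,x')\in\mathbb H\oplus\mathbb H^n$, and likewise for $p$. Our group contains the translations
$$x\mapsto(x_0,\ x'+ax_0),\qquad p\mapsto(p_0-a^*p',\ p'),\qquad a\in\mathbb H^n.$$
These are commuting unipotent operators on $V\times V$, hence on $\mathcal P_{4d}$, hence on $W_1$. If $W_1\ne0$, they have a common fixed vector $F\in W_1$, $F\neq0$.

Let $(x,p)\in N$ with $x_0\ne0$, and put $e=(1,0)\in V$. The translation with $a=-x'x_0^{-1}$ sends $x$ to $ex_0$. It preserves $p'$ and $x^*p=\langle x,p\rangle$, so it sends $p$ to $(\langle x,p\rangle\bar x_0^{-1},p')$. By (3),
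$$F(x,p)=F\big(e,\ (\langle x,p\rangle,\ p'\bar x_0)\big). \tag{4}$$
Since $F(e,\cdot)$ is a homogeneous polynomial of degree $d$ on $N_e=\mathbb R\oplus\mathbb H^n$, the right side of (4) defines an element of $\mathcal P_{2d}$.

For fixed $p$, both sides of (4) are polynomials in $x\in N_p$. The space $N_p$ contains a vector with $x_0\ne0$: take $x=p$ if $p_0\ne0$, and $x=e$ otherwise. Such vectors are then dense in $N_p$, so (4) holds on all of $N$. Thus $F\in W_0\cap W_1=0$, a contradiction. ∎

## 3. Killing tensors come from invariant polynomials

The group $G=\mathrm{SL}(2,\mathbb R)\times\mathrm{Sp}(1)$ acts on $V\times V$ by the transformations
$$(x,p)\mapsto\big((\alpha x+\beta p)u,\ (\gamma x+\delta p)u\big),\qquad\alpha\delta-\beta\gamma=1,\quad |u|=1.$$
They preserve $N$, and they form a group closed under transposition.

Let $A$ be the algebra of $G$-invariant real polynomials on $V\times V$. Invariance under the diagonal matrices gives $A=\bigoplus_d A_d$, where $A_d$ consists of the invariants of degree $d$ in $x$ and degree $d$ in $p$. For $\Phi\in A_d$ define
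$$\rho(\Phi)\big(D\pi_x(p)\big)=\Phi(x,p),\qquad |x|=1,\quad x^*p=0.$$
This function on $TM$ is well defined by $\mathrm{Sp}(1)$-invariance. It is constant along the geodesics (1) by $\mathrm{SO}(2)$-invariance. So $\rho:A\to\mathsf K$ is a homomorphism of graded algebras.

**Proposition.** *The homomorphism $\rho$ is surjective.*

*Proof.* Let $K\in\mathsf K^d$ with $d\ge1$. Define $F:N\to\mathbb R$ by
$$F(x,p)=|x|^{2d}K\big(D\pi_x(p)\big)\quad(x\ne0),\qquad F(0,p)=0.$$
This function is $\mathrm{Sp}(1)$-invariant, and it is a homogeneous polynomial of degree $d$ in $p$. We claim that it is also $\mathrm{SL}(2,\mathbb R)$-invariant.

Since $D\pi_x(x)=0$, the function $F$ vanishes when $x,p$ are linearly dependent over $\mathbb R$. Otherwise they span an oriented real plane $\Pi$ and a parallelogram of area $s>0$. Write
$$x=\lambda v,\qquad p=\mu v+(s/\lambda)w,$$
where $\lambda=|x|$ and $(v,w)$ is a positive orthonormal basis of $\Pi$. As $D\pi_{\lambda v}=\lambda^{-1}D\pi_v$, we get
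$$F(x,p)=s^dK\big(D\pi_v(w)\big).$$
Because $(x,p)\in N$, the quaternion $v^*w$ is real, so $v^*w=\langle v,w\rangle=0$. By (1), the unit circle of $\Pi$ projects to a geodesic. Since $K$ is Killing, $K(D\pi_v(w))$ depends only on the oriented plane $\Pi$. The group $\mathrm{SL}(2,\mathbb R)$ preserves this oriented plane and $s$, which proves the claim.

In particular,
$$F(x,p)=F(p,-x).$$
So $F$ is a homogeneous polynomial of degree $d$ in $x$ as well, and $F\in W$. By the Lemma, $F=\Phi|_N$ for some $\Phi\in\mathcal P_{2d}$.

Let $\mathcal I\subset\mathcal P_{2d}$ be the $G$-invariant subspace of polynomials vanishing on $N$. We may choose $\Phi\in \mathcal I^\perp$. For $g\in G$, the difference $\Phi\circ g-\Phi$ lies in $\mathcal I$ because $F$ is invariant, and in $\mathcal I^\perp$ by $(*)$. Hence $\Phi\in A_d$, and $\rho(\Phi)=K$. ∎

## 4. Proof of the Theorem

We use the first fundamental theorem in the following form [W, Theorem 2.9.A]:

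> The polynomial $\mathrm{SO}(4,\mathbb C)$-invariants of vectors $z_1,\dots,z_m\in\mathbb C^4$ are generated by the inner products $\langle z_k,z_l\rangle$ and the determinants $[z_k,z_l,z_r,z_s]$.

### Generation in ranks one and two

Identify $\mathbb H\otimes_{\mathbb R}\mathbb C$ with the algebra of complex $2\times2$ matrices, so that $\mathrm{Sp}(1)=\mathrm{SU}(2)$. Extend quaternionic conjugation, $\operatorname{Im}$, the inner product, $T$ and $\rho$ complex linearly in each argument. Then $\operatorname{Im}a$ is the trace-free part of $a$, and
$$\langle a,a\rangle=\det a,\qquad \bar a=\varepsilon^{-1}a^T\varepsilon,\qquad \varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Put $m=2n+2$. Vectors $x,p\in V\otimes\mathbb C$ become complex $m\times2$ matrices. Denote their rows by $X_k$ and $P_k$. The $2\times 2$ matrices
$$z_k=\begin{pmatrix}X_k\\P_k\end{pmatrix}\in\mathbb H\otimes\mathbb C,\qquad k=1,\dots,m,$$
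are linear coordinates on $(V\times V)\otimes\mathbb C$. An element $(B,u)\in G$ acts by $z_k\mapsto Bz_ku$.

The complexification $\mathrm{SL}(2,\mathbb C)\times\mathrm{SL}(2,\mathbb C)$ of $G$ has the same polynomial invariants as $G$. It acts on each $z_k$ through its standard double covering of $\mathrm{SO}(4,\mathbb C)$. So $A\otimes\mathbb C$ is generated by
$$\langle z_k,z_l\rangle\in A_1\otimes\mathbb C\qquad\text{and}\qquad[z_k,z_l,z_r,z_s]\in A_2\otimes\mathbb C,$$
where we take determinants in the basis $1,\mathbf i,\mathbf j,\mathbf k$.

By the Proposition, **$\mathsf K$ is generated by $\mathsf K^1$ and $\mathsf K^2$**. Moreover, the linear map
$$\Delta:\Lambda^4\mathbb C^m\to(\mathsf K^2/\mathsf D^2)\otimes\mathbb C,\qquad e_k\wedge e_l\wedge e_r\wedge e_s\mapsto\text{the class of }\rho([z_k,z_l,z_r,z_s]),$$
is surjective.

### Rank two

We need two identities. The first holds for all $a,b,a',b'\in\mathbb H\otimes\mathbb C$:
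$$[a,b,a',b']=\langle a,a'\rangle\langle b,b'\rangle-\langle a,b'\rangle\langle b,a'\rangle-\langle\operatorname{Im}\bar ab,\ \operatorname{Im}\bar a'b'\rangle. \tag{5}$$
Both sides are bilinear in $a\wedge b$ and $a'\wedge b'$. They agree on basis bivectors, because the map $a\wedge b\mapsto\operatorname{Im}\bar ab$ sends $1\wedge\mathbf i$ to $\mathbf i$ and $\mathbf j\wedge\mathbf k$ to $-\mathbf i$, and similarly after cyclic permutations of $\mathbf i,\mathbf j,\mathbf k$.

For the second identity, let $\Omega=\operatorname{diag}(\varepsilon,\dots,\varepsilon)$, of size $m\times m$. The quaternionic adjoints of a vector and of a square matrix are $x^*=\varepsilon^{-1}x^T\Omega$ and $S^*=\Omega^{-1}S^T\Omega$. With $E_{kl}$ the matrix units, put
$$S_{kl}=\Omega^{-1}(E_{kl}-E_{lk}).$$
Then $S_{kl}^*=S_{kl}$ and $\sum_{j=1}^{n+1}S_{2j-1,2j}=\mathrm{Id}$. Multiplying out gives
$$\bar z_kz_l=\varepsilon^{-1}(X_k^TP_l-P_k^TX_l),\qquad x^*S_{kl}\,p=\varepsilon^{-1}(X_k^TP_l-X_l^TP_k).$$
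The difference is $\varepsilon^{-1}$ times a skew-symmetric $2\times2$ matrix, so it is a scalar matrix. Therefore
$$\operatorname{Im}\bar z_kz_l=\operatorname{Im}x^*S_{kl}\,p. \tag{6}$$

By (5) and (6),
$$\Delta(e_k\wedge e_l\wedge e_r\wedge e_s)\ \text{ is the class of }\ -\rho(T_{S_{kl},S_{rs}}).$$
This already shows, for all $n\ge1$, that $\mathsf K$ is generated by $\mathsf K^1$ and the tensors $\rho(T_{S,S'})$.

Let $\omega=\sum_{j=1}^{n+1}e_{2j-1}\wedge e_{2j}$. Then $\Delta(\omega\wedge e_r\wedge e_s)$ is the class of $-\rho(T_{\mathrm{Id},S_{rs}})$. This is zero, because $\operatorname{Im}x^*p=0$ on $N$. So $\Delta$ vanishes on $\omega\wedge\Lambda^2\mathbb C^m$.

If $n=1$, then $\omega\wedge\omega$ spans $\Lambda^4\mathbb C^4$, so $\mathsf K^2=\mathsf D^2$.

If $n\ge2$, then multiplication by $\omega$ is injective on $\Lambda^2\mathbb C^m$. This follows from the standard fact of symplectic linear algebra that multiplication by $\omega^{n-1}$ is an isomorphism $\Lambda^2\mathbb C^m\to\Lambda^{2n}\mathbb C^m$. Hence
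$$\dim\mathsf K^2/\mathsf D^2\le\binom{2n+2}4-\binom{2n+2}2=q_n.$$
For $n=2$ the bound is $0$, so again $\mathsf K^2=\mathsf D^2$. For $n\ge3$, the bound and (2) give $\mathsf K^2=\mathsf D^2\oplus\mathsf Q$. Since $\mathsf K^1$ and $\mathsf K^2$ generate $\mathsf K$, the Theorem follows. ∎

## 5. Two by-products

**Lifting to the sphere.** The polynomial $\Phi$ in the Proposition restricts to an $\mathrm{Sp}(1)$-invariant Killing tensor on $S^{4n+3}$ that agrees with $K$ on horizontal vectors. This recovers the lifting result [DN, Proposition 3].

**Complex projective space.** Sections 2 and 3 hold word for word with $\mathbb C$ and $\mathrm U(1)$ in place of $\mathbb H$ and $\mathrm{Sp}(1)$. The complexification of $G$ then acts as $\mathrm{GL}(2,\mathbb C)$ on the vectors $(x_j,p_j)^T$ and the covectors $(\bar p_k,-\bar x_k)$. By the first fundamental theorem for the general linear group [W, Chapter II], the invariants are generated by the pairings $x_j\bar p_k-p_j\bar x_k\in A_1\otimes\mathbb C$. So every Killing tensor on $\mathbb CP^n$ is decomposable. This is the theorem of Sumitomo–Tandai [ST] and Eastwood [E], reproved in [DN, Theorem 2].
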